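\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\ep}{\epsilon}
\newcommand{\cover}{\widetilde}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A sharp ergodic decomposition]{A sharp ergodic decomposition for folding and unfolding paths in Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Namazi, Pettet and Reynolds showed that distinct ergodic measures on a folding or unfolding path concentrate on subgraphs with no common edge. We prove a sharp form of their theorem: at every sufficiently remote time each piece of the decomposition is detected by a legal loop, and in rank $N\ge3$ the largest possible number of pieces is exactly $2N-2$. There are two applications. First, the maximal number of ergodic length measures on an arational tree is $2N-2$, and so is the maximal number of ergodic dual currents. Bestvina, Field and Kwak had placed both numbers between $2N-6$ and $2N-1$. Second, in every rank $N\ge3$, neither uniqueness of the length measure nor uniqueness of the dual current implies the other. This answers a question recorded by Bestvina--Gupta--Tao and by Bestvina--Field--Kwak.
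\end{abstract}
\maketitle

\section{Introduction}

Masur \cite{Mas} showed that a Teichm\"uller ray whose vertical foliation is not uniquely ergodic leaves every compact subset of moduli space, and McMullen \cite{McM} related the ergodic measures to the components of a limiting noded surface. The number of such measures is well understood. By work of Levitt \cite{Lev}, Gabai \cite{Gab} and Lenzhen--Masur \cite{LM}, its maximum over the minimal filling laminations of an orientable surface is the number of curves in a pants decomposition.

For the free group $F_N$, the role of minimal filling laminations is taken by the arational trees in the boundary of Outer space. A transverse measure now has two counterparts: a length measure on the tree, and a current dual to it. Guirardel \cite{Gui} bounded the number of ergodic length measures on a tree with dense orbits by $3N-4$. Coulbois--Hilion \cite{CH16} bounded the number of ergodic dual currents by $3N-5$ when the action is also free. Namazi--Pettet--Reynolds \cite{NPR} found the analogue of McMullen's theorem: along a subsequence of a folding or unfolding path, the ergodic measures of either kind determine a transverse decomposition of the graphs. Building on this, Bestvina--Field--Kwak \cite{BFK} proved that for arational trees both maxima lie in $[2N-6,2N-1]$ when $N\ge5$. They indicate the lower bound $N-1$ for $N=3,4$.

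In this article we find the exact number of pieces that the decomposition can have. We begin with the consequence for trees, which needs no further notation. Ergodic measures are always counted up to scale.

\begin{thm}\label{thm:max}
Let $N\ge3$. An arational $F_N$-tree has at most $2N-2$ ergodic length measures and at most $2N-2$ ergodic dual currents. Each of the two bounds is attained by a free arational tree.
\end{thm}

The two maxima agree, and one may ask whether the two counts agree for each tree. This is stated as an open question in \cite{BFK}. Whether the two forms of unique ergodicity coincide is stated as an open problem in \cite{BGT}. Both answers are negative.

\begin{thm}\label{thm:pq}
Let $N\ge3$, and write $N=p+q$ with $p,q$ positive and coprime. There is a free arational $F_N$-tree with exactly $p$ ergodic length measures and exactly $q$ ergodic dual currents.
\end{thm}

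The cases $(1,N-1)$ and $(N-1,1)$ show that neither of the two conditions defining the space $\mathcal{UE}$ of \cite{NPR} can be dropped. We do not determine all the pairs $(p,q)$ that occur in a given rank.

\subsection{The sharp decomposition theorem}

We work with sequences of metric graphs of rank $N\ge2$,
\[
\cdots\to G_{-1}\to G_0 \qquad\text{or}\qquad G_0\to G_1\to\cdots,
\]
in which all compositions are homotopy equivalences that are locally isometric on edges. These are the \emph{unfolding} and \emph{folding} sequences. A path or loop is \emph{legal} if it stays reduced in all later graphs. The \emph{legal lamination} of an unfolding sequence consists of the lines in $G_0$ that lift to every $G_n$. We consider two situations; full definitions are in Section \ref{sec:sequences}.

\begin{itemize}
\item[(U)] The sequence is an unfolding sequence, and $\mu^1,\dots,\mu^k$ are mutually singular probability currents on its legal lamination. The weights that they give to the edges of $G_n$ tend to zero as $n\to-\infty$.
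\item[(F)] The sequence is a folding sequence with $\vol(G_n)\to0$. Its length is a sum $\lambda=\lambda^1+\dots+\lambda^k$ of non-zero, mutually singular length measures.
\end{itemize}

The two decay conditions are those stated for reduced sequences in \cite[Lemma 3.1]{NPR}. The $i$-th measure induces a probability measure $\nu^i$ on $G_n$. In (U) it is the distribution of the lifted base point of a $\mu^i$-random leaf. In (F) it is the distribution of the image of a $\lambda^i$-random point of $G_0$. A \emph{transverse decomposition} of a graph is a family of subgraphs whose edge sets partition its edges. In both situations $\lambda$ denotes length.

\begin{main}
Assume {\rm(U)} or {\rm(F)}, and fix $0<\ep<1$ and an integer $L\ge1$. Whenever $|n|$ is large enough, $G_n$ has a transverse decomposition $H^0,H^1,\dots,H^k$, together with edges $e_i\subset H^i$ and legal loops $c_i$ for $1\le i\le k$, such that:
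\begin{enumerate}
\item[(i)] $\nu^i(H^i)\ge1-\ep$;
\item[(ii)] $c_i$ crosses $e_i$ at least $L$ times, and the part of $c_i$ outside $H^i$ has length at most $\ep\lambda(e_i)$;
\item[(iii)] the images of at least $k-N+1$ of the loops $c_i$ are pairwise disjoint embedded circles.
\end{enumerate}
Moreover
\[
k\le 2N-2,
\]
and for every $N\ge3$ equality occurs in both {\rm(U)} and {\rm(F)}.
\end{main}

\begin{rem}
Part (i) is the decomposition of \cite{NPR}, stated without passing to a subsequence or to a limit in moduli space. Along a subsequence with summable errors, the Borel--Cantelli lemma shows that almost every point eventually falls in its own piece, as it does there. Part (iii) implies the bound $2N-1$ of \cite{BFK}. Its proof refines their idea of adding the pieces in order and following a complexity of subgraphs.

The step to $2N-2$ compares different times. If $k=2N-1$, then every remote graph on the path contains $N$ disjoint legal circles, and no fold can change them. The examples show that with one piece fewer there is enough room to replace all the circles in turn.
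\end{rem}

\subsection{Outline of the paper}

Section \ref{sec:prelim} fixes conventions on graphs and currents. Section \ref{sec:sequences} defines the sequences and contains the combinatorial arguments common to (U) and (F).

Sections \ref{sec:unfolding} and \ref{sec:folding} prove the Main Theorem, apart from sharpness, for unfolding and for folding sequences respectively.

In Section \ref{sec:examples} we construct two explicit families of sequences. The first one gives sharpness.

In Section \ref{sec:applications} we recall what is needed about arational trees, and prove Theorems \ref{thm:max} and \ref{thm:pq}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and paths}

A \emph{graph} is a finite connected metric graph whose fundamental group is identified with $F_N$. Subgraphs need not be connected. We write $\lambda$ for length and $\vol(G)$ for the total length of $G$. The \emph{core} of $G$ is the union of its immersed loops. Unless a subdivision is specified, the \emph{vertices} of $G$ are the points of valence at least three in the core, and the \emph{edges} are the arcs into which they cut the core. The number of edges is at most
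\[
D=3N-3 .
\]
The reverse of an oriented edge $e$ is $\bar e$. A \emph{direction} at a vertex is an oriented edge starting there, and a \emph{turn} is an unordered pair of directions at one vertex. The edge path $ee'$ takes the turn $\{\bar e,e'\}$. A \emph{circle} is an embedded loop.

The complement of the vertices is a forest. Hence a reduced path becomes an edge path, possibly empty, after we remove end pieces of total length at most $2\vol(G)$. We call this \emph{trimming}. For a path $\sigma$ and a subgraph $H$, we write $\lambda(\sigma\ssm H)$ for the length, with multiplicity, of the part of $\sigma$ outside $H$.

\subsection{Morphisms and folds}

A \emph{morphism} is a homotopy equivalence that respects the markings and is isometric on each segment of a finite subdivision. A \emph{fold} identifies two segments of equal length that have the same initial point and distinct terminal points. A morphism becomes simplicial after both graphs are subdivided. By Stallings \cite{Sta}, a morphism to a core graph is therefore a finite composition of folds. Folds are surjective and decrease volume.

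\begin{lem}\label{lem:circles}
If a graph contains $N$ pairwise disjoint circles, then it contains no other circle. If $G\to G'$ is a fold and both graphs contain $N$ pairwise disjoint circles, then the two families represent the same conjugacy classes, up to inversion.
\end{lem}

\begin{proof}
The $N$ circles form a basis for the space of mod $2$ cycles, and a sum of two or more of them is disconnected. This proves the first assertion.

Let $X$ be obtained from $G$ by identifying only the first halves of the two segments. Collapsing the identified half gives $G$, and collapsing the two remaining halves gives $G'$, in both cases up to a homeomorphism that respects markings. In each case the collapsed set is a tree. Under the collapse of a tree, the preimages of $N$ disjoint circles are disjoint connected subgraphs of rank one, carrying the same conjugacy classes. So both families are represented by $N$ disjoint circles in $X$. Now apply the first assertion to $X$.
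\end{proof}

\subsection{Currents}

Let $G_0$ be a core graph with edges of length one, and let $\Omega$ be the space of reduced edge paths $\omega=(\omega_j)_{j\in\BZ}$ in $G_0$. It carries the shift and the reversal $(\omega_j)\mapsto(\bar\omega_{-j})$. A \emph{lamination} is a non-empty closed subset of $\Omega$ invariant under both maps, and its elements are \emph{leaves}. A \emph{current} is a finite Borel measure on $\Omega$ invariant under both maps. These notions are equivalent to the usual ones on $\partial^2F_N$. A non-zero current is \emph{ergodic} if it spans an extremal ray. Non-proportional ergodic currents are mutually singular. So the number of ergodic currents on a lamination is the dimension of its cone of currents, whenever either is finite.

\section{Folding/unfolding sequences}\label{sec:sequences}

A \emph{folding/unfolding sequence} consists of core graphs $G_n$ and morphisms $f_n:G_n\to G_{n+1}$, all of whose compositions are locally injective on the interiors of edges. The graphs are indexed by $n\ge0$ in a folding sequence and by $n\le0$ in an unfolding sequence. In the latter case we require that the edges of $G_0$ have length one and that $G_n\to G_0$ send vertices to vertices. Then $G_n$ is subdivided into unit \emph{cells}, each labelled by an edge of $G_0$, and $f_n$ sends cells to cells. We do not require $f_n$ itself to send vertices to vertices, so the definition is slightly wider than that of \cite{NPR}.

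Fix a factorization of every $f_n$ into folds, using folds of cells in the unfolding case. A statement holds for all \emph{remote} graphs if it holds for every graph in the factorization of $f_n$, including $G_n$, once $|n|$ is large. A path or loop in one of these graphs is \emph{legal} if it is immersed and so are its images in all later graphs.

\subsection{Weights of currents}

Let $G$ be one of the graphs of a factored unfolding sequence. Each leaf of the legal lamination lifts to a unique legal line in $G$. For a current $\mu$ on this lamination, the \emph{weight} $\mu(s)$ of a cell $s$ is the measure of the set of leaves $\omega$ for which $\omega_0$ lifts to $s$, with either orientation. Weights vanish outside the core. By shift invariance they are constant along each edge $e$, and we write $\mu(e)$ for the common value. The total mass of $\mu$ is $\sum_e\mu(e)\lambda(e)$.

The weight of a cell is the sum of the weights of its preimages in any earlier graph. Thus the largest weight can only decrease as we move backwards. In situation (U), the number
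\[
w(G)=\max_{i,e}\mu^i(e)
\]
is therefore arbitrarily small for all remote $G$. The measure $\nu^i$ gives the edge $e$ mass $\mu^i(e)\lambda(e)$.

\subsection{Length measures}

A \emph{length measure} on a folding sequence is a family of finite non-atomic Borel measures on the $G_n$ such that $f_n$ preserves measure on every arc on which it is injective. It pulls back to the graphs in the factorizations. In situation (F), the measure $\nu^i$ on such a graph $G$ is the push-forward of $\lambda^i/\lambda^i(G_0)$ under $G_0\to G$.

\subsection{From paths to loops}

Let $G$ be a graph in a factored sequence of either kind. A \emph{$\delta$-system} in $G$ is a transverse decomposition $H^0,\dots,H^k$ together with legal edge paths $\sigma_1,\dots,\sigma_k$ satisfying
\[
\lambda(\sigma_i\ssm H^i)+\vol(G)\le\delta\,\lambda(\sigma_i).
\]

\begin{lem}\label{lem:loops}
Let $0<\ep<1$ and $L\ge1$, and suppose that $G$ has a $\delta$-system with $\delta\le\ep/(4DL)$. Then there are edges $e_i\subset H^i$ and legal loops $c_i$ satisfying {\rm(ii)} and {\rm(iii)} of the Main Theorem. Each $c_i$ is a closed subpath of $\sigma_i$.
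\end{lem}

\begin{proof}
Let $e_i$ be the oriented edge that contributes most to the length of $\sigma_i$, and suppose that it is crossed $r$ times. Then $r\lambda(e_i)\ge\lambda(\sigma_i)/(2D)$. Since $\lambda(e_i)\le\vol(G)\le\delta\lambda(\sigma_i)$, we have $r\ge1/(2D\delta)\ge2L$.

Cut $\sigma_i$ just before the crossings numbered $1,L+1,2L+1,\dots$. Between the cuts there are $\lfloor(r-1)/L\rfloor\ge r/(2L)$ closed subpaths. Each is a legal loop, because its closing turn is taken by $\sigma_i$. One of them, $c_i$, satisfies
\[
\lambda(c_i\ssm H^i)\le\frac{2L}{r}\,\delta\lambda(\sigma_i)\le4DL\delta\,\lambda(e_i)\le\ep\lambda(e_i).
\]
As $\ep<1$, this forces $e_i\subset H^i$. We have proved (ii).

Renumber so that $\lambda(e_1)\le\dots\le\lambda(e_k)$. Let $K_i$ be the image of $c_i$, a connected subgraph with no point of valence one. If $i<j$, then $e_j$ is not in $H^i$ and is longer than $\ep\lambda(e_i)$, so it is not in $K_i$. Hence the subgraphs $X_j=K_1\cup\dots\cup K_j$ increase strictly from $X_0=\emptyset$. The $j$-th step is of one of four kinds:
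\begin{enumerate}
\item $K_j$ is disjoint from $X_{j-1}$ and is a circle;
\item $K_j$ is disjoint from $X_{j-1}$ and has rank at least two;
\item $K_j$ meets exactly one component of $X_{j-1}$;
\item $K_j$ meets at least two components of $X_{j-1}$.
\end{enumerate}
Let $u_1,\dots,u_4$ count the steps of each kind. A step of the third kind raises the first Betti number, since a connected graph with no point of valence one has greater rank than any proper connected subgraph. Thus $u_1+2u_2+u_3\le N$. Counting components gives $u_4\le u_1+u_2-1$. Therefore
\[
k\le2u_1+2u_2+u_3-1\le N+u_1-1 .
\]
The circles added in steps of the first kind are pairwise disjoint, and (iii) follows.
\end{proof}

\begin{lem}\label{lem:frozen}
Suppose that $k\ge2N-1$ and that all remote graphs have a $1/(8D)$-system. There is a constant $\ell>0$ such that every remote graph contains exactly $N$ circles, of total length $\ell$. For any $1/(8D)$-system in such a graph, each circle contains an edge of $H^1\cup\dots\cup H^k$.
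\end{lem}

\begin{proof}
Apply Lemma \ref{lem:loops} with $\ep=1/2$ and $L=1$. Every remote graph contains $N$ disjoint circles, each covered by one of the loops $c_i$. Such a circle is legal and contains $e_i$. By Lemma \ref{lem:circles} there are no other circles, and their conjugacy classes do not change under a fold between remote graphs. Since the circles are legal, their lengths do not change either.
\end{proof}

\section{Unfolding sequences}\label{sec:unfolding}

Throughout this section we assume (U).

\subsection{The transverse decomposition}

The currents can be told apart by reading words of a fixed length, and most of their mass lies on edges much longer than these words.

\begin{prop}\label{prop:U}
Let $0<\delta<1$. Every sufficiently remote graph has a $\delta$-system such that, for $1\le i\le k$, we have $\nu^i(H^i)\ge1-\delta$, every edge of $H^i$ has length at least $1/\delta$, and $\sigma_i$ lies in the lift of a leaf in the support of $\mu^i$.
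\end{prop}

\begin{proof}
Put $\eta=\delta/10$. By mutual singularity there are disjoint, compact, reversal-invariant subsets of $\Omega$, the $i$-th of which has $\mu^i$-measure greater than $1-\eta$. Let $U^i$ consist of the paths that agree on $[-R,R]$ with an element of the $i$-th set. Choose $R\ge1/\delta$ so large that the $U^i$ are disjoint.

Let $G$ be so remote that $2RD\,w(G)\le\eta$. Give a cell the colour $i$ if it is the middle one of $2R+1$ consecutive cells of an edge, and these spell $\omega_{-R}\cdots\omega_R$ for some $\omega\in U^i$. A cell has at most one colour. Let $H^i$ be the union of the edges in which more than half of the cells have colour $i$, and let $H^0$ consist of the other edges. For $i\ge1$ the edges of $H^i$ have length at least $2R+1$.

If a leaf $\omega$ belongs to $U^i$, then the lift of $\omega_0$ has colour $i$ or is among the first or last $R$ cells of an edge. Hence the cells that do not have colour $i$ have total $\mu^i$-weight at most $\eta+2RD\,w(G)\le2\eta$. They make up at least half of each edge outside $H^i$, so
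\[
\nu^i(G\ssm H^i)\le4\eta .
\]

Choose an integer $M\ge\vol(G)/\eta$. By shift invariance, the length that the lift of $\omega_1\cdots\omega_M$ spends outside $H^i$ has $\mu^i$-average at most $4\eta M$. Choose a leaf in the support of $\mu^i$ for which this length is at most $4\eta M$, and trim the lifted path to obtain $\sigma_i$. Then $\lambda(\sigma_i)\ge M/2$, and
\[
\lambda(\sigma_i\ssm H^i)+\vol(G)\le5\eta M\le\delta\lambda(\sigma_i).\qedhere
\]
\end{proof}

\subsection{The number of currents}

\begin{thm}\label{thm:U}
In situation {\rm(U)}, conclusions {\rm(i)--(iii)} hold and $k\le2N-2$.
\end{thm}

\begin{proof}
Proposition \ref{prop:U} with $\delta=\ep/(4DL)$ and Lemma \ref{lem:loops} give (i)--(iii). Suppose that $k\ge2N-1$, and let $\ell$ be the constant of Lemma \ref{lem:frozen}. Apply Proposition \ref{prop:U} with $\delta<\min\{1/(8D),1/\ell\}$. In a sufficiently remote graph each circle contains an edge of length at least $1/\delta>\ell$, which is impossible.
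\end{proof}

\section{Folding sequences}\label{sec:folding}

Throughout this section we assume (F).

\subsection{The transverse decomposition}

Here the words of the previous section are replaced by fixed arcs in $G_0$.

\begin{prop}\label{prop:F}
Let $0<\delta<1$. Every sufficiently remote graph has a $\delta$-system with $\nu^i(H^i)\ge1-\delta$ for $1\le i\le k$.
\end{prop}

\begin{proof}
Put $a=\min_i\lambda^i(G_0)$ and $\eta=\delta a/6$. By mutual singularity, for each $i$ there is a finite union $U^i$ of disjoint arcs in the interiors of edges of $G_0$ with
\[
\lambda^i(G_0\ssm U^i)<\eta,\qquad(\lambda-\lambda^i)(U^i)<\eta .
\]
Let $b$ bound the number of arcs in each $U^i$, and let $G$ be so remote that $2b\vol(G)\le\eta$. Let $H^i$ be the union of the edges of $G$ with $\lambda^i(e)>\lambda(e)/2$, and let $H^0$ consist of the other edges.

The arcs of $U^i$ map to legal paths in $G$. Trimming them removes total length at most $\eta$, and leaves at most $b$ edge paths $\sigma$ of total length at least $a-2\eta\ge a/2$. An edge outside $H^i$ satisfies $\lambda(e)\le2(\lambda-\lambda^i)(e)$. So these paths spend total length at most $2\eta$ outside $H^i$. It follows that $\nu^i(G\ssm H^i)\le4\eta/a\le\delta$, and that
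\[
\sum_\sigma\big(\lambda(\sigma\ssm H^i)+\vol(G)\big)\le3\eta\le\delta\sum_\sigma\lambda(\sigma).
\]
At least one of the paths can therefore serve as $\sigma_i$.
\end{proof}

\subsection{The number of length measures}

\begin{thm}\label{thm:F}
In situation {\rm(F)}, conclusions {\rm(i)--(iii)} hold and $k\le2N-2$.
\end{thm}

\begin{proof}
Proposition \ref{prop:F} and Lemma \ref{lem:loops} give (i)--(iii). If $k\ge2N-1$, then Lemma \ref{lem:frozen} gives $\vol(G_n)\ge\ell>0$ for all large $n$, contrary to (F).
\end{proof}

\section{Folding/unfolding sequences with many ergodic measures}\label{sec:examples}

In this section $N\ge3$, and sequences are given combinatorially. Each $f_n$ is a homotopy equivalence of core graphs that sends vertices to vertices, and all compositions send edges to non-degenerate reduced edge paths. Let $M_n(e',e)$ be the number of times $f_n(e)$ crosses $e'$, in either direction. For a folding sequence, respectively an unfolding sequence, put
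\[
\CD=\{(\vec\lambda_n)\ge0:\vec\lambda_n=M_n^T\vec\lambda_{n+1}\},\qquad
\CC=\{(\vec\mu_n)\ge0:\vec\mu_{n+1}=M_n\vec\mu_n\}.
\]
A positive element of $\CD$ supplies the metrics for a folding sequence. For an unfolding sequence we pull back the metric with unit edges on $G_0$. We use the following known result.

\begin{prop}[{\cite[Theorem 4.4]{NPR}; see also \cite{BHL}}]\label{prop:cone}
Suppose that the length of the shortest edge of $G_n$ tends to infinity as $n\to-\infty$. Then taking weights is a linear isomorphism from the cone of currents on the legal lamination onto $\CC$.
\end{prop}

Under this hypothesis the weights of every such current tend to zero, since $\mu(e)\lambda(e)$ is bounded by the total mass.

\subsection{Dimensions of the cones}

The use of matrices with dominant entries to produce several ergodic measures goes back to Keane \cite{Kea}, and it appears in Outer space in \cite{BGT,BFK}. We need a version that gives the exact dimension.

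\begin{lem}\label{lem:dim}
Identify the edge sets of all the $G_n$ with one set $E$. Let $\tau:E\to E$ have exactly $k$ periodic points, let $\rho_n:E\to(0,\infty)$, and let $\eta_n\ge0$ be summable. Suppose that the edges crossed by $f_n(e)$, counted with multiplicity, consist of
\begin{itemize}
\item copies of $\tau(e)$ of total $\rho_{n+1}$-length exactly $\rho_n(e)$, and
\item a remainder of total $\rho_{n+1}$-length at most $\eta_n\rho_n(e)$, which is empty if $e$ is not periodic.
\end{itemize}
For a folding sequence, $\dim\CD=k$. For an unfolding sequence, $\dim\CC=k$, and the length of $e$ in $G_n$ is at least $\rho_n(e)/\max\rho_0$.
\end{lem}

\begin{proof}
Put $A_n(e,e')=M_n(e',e)\rho_{n+1}(e')/\rho_n(e)$. Let $P(e,e')$ be $1$ if $e'=\tau(e)$ and $0$ otherwise. Then $A_n-P$ is non-negative, with row sums at most $\eta_n$. Write $A_{n,n'}=A_n\cdots A_{n'-1}$. In the maximum row sum norm,
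\[
\|A_{n,n'}-P^{n'-n}\|\le\prod_{n\le j<n'}(1+\eta_j)-1 .
\]
Choose $t\ge1$ such that $\Pi=P^t$ is idempotent. Its rank is $k$.

For a folding sequence, the substitution $x_n(e)=\lambda_n(e)/\rho_n(e)$ turns the equations for $\CD$ into $x_n=A_nx_{n+1}$. Choose multiples $n_j\to\infty$ of $t$ such that $C_n=\lim_jA_{n,n_j}$ exists for every $n$. The columns of $(C_n)_n$ are non-negative solutions, and $C_n\to\Pi$ as $n\to\infty$ through multiples of $t$. Hence $\dim\CD\ge k$. Letting $n'\to\infty$ through multiples of $t$ in $C_n(I-\Pi)=A_{n,n'}C_{n'}(I-\Pi)$ shows that $C_n=C_n\Pi$.

A non-negative solution satisfies $x_n(e)\ge x_{n+1}(\tau e)$, with equality if $e$ is not periodic. The inequality bounds the periodic coordinates, and the equality then bounds the others. If $x$ is a limit point of $x_{n_j}$, then $x_n=C_n\Pi x$ for all $n$. Hence $\dim\CD\le k$.

For an unfolding sequence, the row vectors $y_n(e)=\mu_n(e)\rho_n(e)$ satisfy $y_{n+1}=y_nA_n$. Non-negative solutions are bounded, because $\sum_ey_n(e)$ is non-decreasing in $n$. The same argument now applies to the rows of $C_n=\lim_jA_{n_j,n}$, where $n_j\to-\infty$. The last assertion follows by iterating $x_n(e)\ge x_{n+1}(\tau e)$ for the pulled-back metric.
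\end{proof}

\subsection{Gates and the limit tree}

A \emph{length measure} on an $F_N$-tree is an invariant family of finite non-atomic Borel measures on its arcs, compatible with restriction. For a very small tree with dense orbits, the cone of length measures is spanned by finitely many mutually singular \emph{ergodic} ones \cite[\S5]{Gui}. A tree is \emph{indecomposable} if, for any non-degenerate arcs $I$ and $J$, one can cover $J$ by translates $g_1I,\dots,g_rI$ such that each $g_iI\cap g_{i+1}I$ is non-degenerate.

Suppose that the directions at each vertex of each $G_n$ are partitioned into \emph{gates}. A turn is \emph{good} if its directions lie in different gates, and \emph{bad} otherwise. In particular a backtrack $e\bar e$ takes a bad turn. The sequence \emph{respects the gates} if $f_n$ sends good turns to good turns and the paths $f_n(e)$ take only good turns. Paths with no bad turn are then legal.

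The number of bad turns of an essential closed edge path does not increase under $f_n$. Nor does it increase when a backtrack is deleted, since three turns, at least one of them bad, are replaced by one.

The \emph{Whitehead graph} of a path at a vertex $v$ has the directions at $v$ as vertices and the turns taken at $v$ as edges. The proof of indecomposability below adapts the argument of Coulbois--Hilion \cite{CH12} for attracting trees.

\begin{lem}\label{lem:tree}
Consider a folding sequence that respects gates and has $\CD\ne0$. Suppose that:
\begin{enumerate}
\item[(a)] each non-trivial conjugacy class is represented in some $G_n$ by a loop with no bad turn;
\item[(b)] each edge of each $G_n$ has an image in some later graph whose Whitehead graph at every vertex is connected.
\end{enumerate}
Let $\lambda$ lie in the relative interior of $\CD$. Then $\lambda$ is positive, $\vol(G_n)\to0$, and the trees $\cover G_n$ converge to a free indecomposable tree $T$ with exactly $\dim\CD$ ergodic length measures.
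\end{lem}

\begin{proof}
The maps $f_n$ are surjective, so the volumes are positive and non-increasing. The path in (b) crosses every edge. Thus each edge of $G_n$ has length at least $\vol(G_{n'})$ for some $n'>n$. This proves positivity, and applying it to a shortest edge shows that $\vol(G_n)\to0$.

The metrics of the $\cover G_n$ pull back to a decreasing sequence of pseudo-metrics on $\cover G_0$. Let $(T,d)$ be the metric quotient of the limit. It is an $\BR$-tree, and there are equivariant surjections $h_n:\cover G_n\to T$ that are isometric on legal paths. By (a), each non-trivial element has the same translation length in $T$ as in $\cover G_n$ for large $n$. So the action is free and $\cover G_n\to T$.

Every arc of $T$ is covered by finitely many images of edges of $\cover G_0$. Each of these is tiled by images of edges of $\cover G_n$, with mesh tending to zero. Hence a non-degenerate arc $I$ contains the image of an edge of some $\cover G_n$. By (b), it contains $h_{n'}(\gamma)$ for a legal path $\gamma$ whose projection has connected Whitehead graphs. Any two adjacent edges of $\cover G_{n'}$ are then joined by a chain of translates of $\gamma$ in which consecutive members share an edge. Any arc $J$ lies in the image of a finite edge path of $\cover G_{n'}$, so it is covered by a chain of translates of $I$ as required. Thus $T$ is indecomposable, and in particular it is minimal with dense orbits.

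A length measure on $T$ defines an element of $\CD$ by measuring the images of edges. The tilings show that this linear map is injective. To see that it is onto, let $\lambda'\in\CD$ and choose $c>0$ with $\lambda''=c\lambda-\lambda'\in\CD$. The points of $\cover G_0$ that eventually map to vertices form a dense set. On this set $\lambda'$ and $\lambda''$ define limiting pseudo-metrics $d'$ and $d''$ with $d'+d''=cd$. Both therefore extend continuously to $T$. Each satisfies the triangle inequality and their sum is additive along arcs, so each is additive along arcs. Thus $d'$ defines a length measure on $T$, and it induces $\lambda'$.
\end{proof}

\subsection{Sequences with $2N-2$ measures}\label{subsec:chain}

Let $\Gamma$ have vertices $v_1,\dots,v_N$, a loop $a_j$ at each $v_j$, and an edge $b_j$ from $v_j$ to $v_{j+1}$ for $j<N$. For $m\ge2$ and $s=\pm1$, define $f=f_{m,s}:\Gamma\to\Gamma$ by
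\begin{align*}
a_j&\mapsto a_{j+1}\quad(j<N),\qquad\qquad b_j\mapsto b_{j+1}\quad(j<N-1),\\
a_N&\mapsto\bar b_1a_1b_1a_2,\\
b_{N-1}&\mapsto\bar b_{N-1}\,a_{N-1}^{s}\,b_{N-1}\,(a_N^2\bar b_{N-1})(a_{N-1}^2\bar b_{N-2})\cdots(a_3^2\bar b_2)\,a_2^{-m}.
\end{align*}
There are $N-2$ bracketed factors. On vertices, $v_j\mapsto v_{j+1}$ for $j<N$ and $v_N\mapsto v_2$.

The map $f$ takes the subgraph spanned by $v_1,\dots,v_{N-1}$ isomorphically onto the subgraph $\Gamma'$ spanned by $v_2,\dots,v_N$. It takes $b_{N-1}a_N\bar b_{N-1}$ to a loop of the form $\alpha(\bar b_1a_1b_1)\beta$ with $\alpha,\beta$ in $\Gamma'$. So it is surjective on fundamental groups, and hence is a homotopy equivalence.

At $v_j$ we use three gates: $\{a_j\}$, $\{\bar a_j\}$, and the set of directions along $b$-edges. For $j<N$, the map $f$ sends these to the corresponding gates at $v_{j+1}$. At $v_N$ it sends $a_N,\bar a_N,\bar b_{N-1}$ to $\bar b_1,\bar a_2,a_2$, which lie in three different gates. The images of edges take only good turns. So any sequence of the maps $f_{m,s}$ respects the gates.

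Put $k=2N-2$. Given even integers $r_n\ge2$ and signs $s_n$, let
\[
G_n=\Gamma,\qquad f_n=f_{m_n,s_n},\qquad m_n=\tfrac12\,r_nr_{n+1}\cdots r_{n+k-1}.
\]
For a folding sequence the parameters are indexed by $n\ge0$. For an unfolding sequence they are indexed by $n<0$, and in the formulas we read $r_n=2$ for $n\ge0$.

\begin{lem}\label{lem:chaindim}
Suppose that the parameters satisfy $\sum1/r_n<\infty$. In the folding case, $\dim\CD=2N-2$. In the unfolding case, all edge lengths tend to infinity and the legal lamination supports exactly $2N-2$ ergodic currents.
\end{lem}

\begin{proof}
Define $\theta_n$ by $\theta_0=1$ and $\theta_n=r_n\theta_{n+1}$, and put
\[
\rho_n(b_j)=\theta_{n+N-1-j},\qquad\rho_n(a_j)=2\theta_{n+2N-1-j}.
\]
Let $\tau$ be the map
\[
a_1\mapsto a_2\mapsto\dots\mapsto a_N\mapsto b_1\mapsto\dots\mapsto b_{N-1}\mapsto a_2 ,
\]
which has $2N-2$ periodic points. We check the hypothesis of Lemma \ref{lem:dim}. For edges other than $a_N$ and $b_{N-1}$ it holds with empty remainder.

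For $a_N$ we have $2\rho_{n+1}(b_1)=\rho_n(a_N)$. The remainder consists of $a_1$ and $a_2$, and has length at most $4\theta_{n+N}=(2/r_{n+N-1})\rho_n(a_N)$.

For $b_{N-1}$ we have $m_n\rho_{n+1}(a_2)=2m_n\theta_{n+k}=\theta_n=\rho_n(b_{N-1})$. The remainder has $3N-3$ edges, each of length at most $\theta_{n+1}=\theta_n/r_n$.

We may therefore take $\eta_n=3N/r_n+2/r_{n+N-1}$. Since $\theta_n\to\infty$ as $n\to-\infty$, the result follows from Lemma \ref{lem:dim} and Proposition \ref{prop:cone}.
\end{proof}

The signs are used to make the limit tree free. We treat one conjugacy class at a time, much as \cite{BFK} treat one free factor at a time.

\begin{prop}\label{prop:chaintree}
Let $r_n=2^{n+1}$ for $n\ge0$. The signs can be chosen so that the folding sequence satisfies {\rm(a)} and {\rm(b)}. It then converges to a free indecomposable tree with exactly $2N-2$ ergodic length measures.
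\end{prop}

\begin{proof}
Condition (b) holds for all signs. Each edge has an image that crosses $b_{N-1}$. The next image crosses both $a_N$ and $b_{N-1}$, so the one after that contains both $f(a_N)$ and $f(b_{N-1})$, up to orientation. The following subpaths connect all directions at the indicated vertices:
\begin{itemize}
\item $\bar b_1a_1b_1$ at $v_1$;
\item $b_1a_2$ and $\bar b_2a_2^{-2}$ at $v_2$;
\item $\bar b_ja_j^2\bar b_{j-1}$ at $v_j$, for $2<j<N$;
\item $b_{N-1}a_N^2\bar b_{N-1}$ at $v_N$.
\end{itemize}

For (a), suppose that the signs have been chosen before time $n$, and let $\gamma$ be a cyclically reduced loop in $G_n$ with a bad turn. After reversing $\gamma$ if necessary, it contains $xb_{j-1}b_j$, where $2\le j\le N-1$ and $x$ is $a_{j-1}^{\pm1}$ or $b_{j-2}$. Choose the next $N-1-j$ signs arbitrarily. The subpath becomes $x'b_{N-2}b_{N-1}$, where $x'$ is $a_{N-2}^{\pm1}$ or $b_{N-3}$. One more map turns it into
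\[
x''\,b_{N-1}\bar b_{N-1}\,a_{N-1}^s\cdots,
\]
where $x''$ is $a_{N-1}^{\pm1}$ or $b_{N-2}$. Choose $s$ so that $x''\ne a_{N-1}^{-s}$. Deleting the backtrack leaves the good turn in $x''a_{N-1}^s$, so the number of bad turns has dropped.

Finitely many repetitions remove all bad turns of $\gamma$, and later maps create none. Doing this for each of the countably many conjugacy classes in turn gives (a). The last assertion follows from Lemmas \ref{lem:tree} and \ref{lem:chaindim}.
\end{proof}

The $2N-2$ ergodic components of the metric of this tree pull back to the sequence and satisfy (F). The unfolding sequences of Lemma \ref{lem:chaindim} satisfy (U) with $k=2N-2$. With Theorems \ref{thm:U} and \ref{thm:F}, this completes the proof of the Main Theorem.

\subsection{Sequences of roses}\label{subsec:roses}

Let $N=p+q$ with $p,q$ positive and coprime. Then $p$ generates $\BZ/N$, and $2p\not\equiv0\pmod N$ because $N\ge3$. Starting from a basis $x_0,\dots,x_{N-1}$ of $F_N$, define
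\[
x_{n+N}=x_n\,x_{n+p}^{m_n},\qquad m_n=2^{n+1}\qquad(n\ge0).
\]
Let $R_n$ be the rose whose petals are the basis $x_n,\dots,x_{n+N-1}$. As in \cite{BGT}, we read one sequence of marked graphs in both directions. The maps are
\[
R_{n+1}\to R_n,\quad x_{n+N}\mapsto x_nx_{n+p}^{m_n},\qquad\text{and}\qquad
R_n\to R_{n+1},\quad x_n\mapsto x_{n+N}\bar x_{n+p}^{\,m_n},
\]
each fixing the common petals. The maps of the first kind are positive, so they form an unfolding sequence. We call the second map \emph{step $n$}.

\begin{prop}\label{prop:roses}
The legal lamination of $\cdots\to R_1\to R_0$ supports exactly $q$ ergodic currents. The sequence $R_0\to R_1\to\cdots$ is a folding sequence. With suitable metrics its volumes tend to zero, and it converges to a free indecomposable tree with exactly $p$ ergodic length measures.
\end{prop}

\begin{proof}
Identify the petal $x_{n+i}$ of $R_n$ with $i\in E=\{0,\dots,N-1\}$.

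\emph{Currents.} Put $\rho(x_j)=1$ for $j<N$ and $\rho(x_{j+N})=m_j\rho(x_{j+p})$. By induction $\rho(x_j)$ is non-decreasing in $j$, and it tends to infinity. In particular $\rho(x_n)\le\rho(x_{n+N})/m_n$. Lemma \ref{lem:dim} applies with errors $1/m_n$, with $\tau(i)=i+1$ for $i<N-1$, and with $\tau(N-1)=p$. There are $q$ periodic points, and Proposition \ref{prop:cone} gives the first assertion.

\emph{Gates.} Index the gates by $\BZ/N$. Put the direction $x_j$ in gate $j$ and the direction $\bar x_j$ in gate $j+p$. Each step preserves the index of the gate of every direction. Every turn in $x_{n+N}\bar x_{n+p}^{\,m_n}$ joins the gates $n+p$ and $n+2p$, and so is good. Thus the steps form a folding sequence that respects the gates.

\emph{Length measures.} Now put $\rho(x_j)=1$ for $j<p$ and $\rho(x_{j+p})=\rho(x_j)/m_j$. These numbers are non-increasing, so $\rho(x_{n+N})\le\rho(x_n)/m_n$. Lemma \ref{lem:dim} applies with $\tau(i)=i-1$ for $i>0$ and $\tau(0)=p-1$, and gives $\dim\CD=p$. It remains to verify the conditions of Lemma \ref{lem:tree}.

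\emph{Condition (a).} Up to inversion, a reduced two-letter word with a bad turn is $x_ix_j$ with $j=i+p-N$ or $j=i+p$. It suffices to show that, if an essential closed path contains such a word, then its number of bad turns can be lowered by applying steps and deleting backtracks.

Suppose first that $j=i+p-N$, so $j<i$. Step $j$ replaces $x_j$ by $x_{i+p}\bar x_{j+p}^{\,m_j}$. In $R_i$ the word has therefore become $x_ix_{i+p}W$, where $W$ is non-empty and begins in gate $j+2p\equiv i+3p$. After step $i$ and the deletion of one backtrack it reads
\[
x_{i+N}\,\bar x_{i+p}^{\,m_i-1}\,W',
\]
where $W'$ is the image of $W$. The new turn joins the gates $i+p$ and $i+3p$. These are distinct, so a bad turn has disappeared.

Suppose next that $j=i+p$. Write $y=x_i$, $y'=x_{i+N}$, $z=x_{i+p}$ and $m=m_i$. In $R_i$ the closed path contains $yz^lw$, where $l\ge1$ and $w$ is a letter other than $z$. Apply step $i$ and cancel powers of $z$. If $w=\bar y$ we obtain the subword $y'z^l\bar y'$, and if $l>m$ we obtain $y'z^{l-m}$. Both contain $y'z$, to which the previous paragraph applies. Otherwise $l\le m$, and $w$ is not in gate $i+p$, whose only directions in $R_i$ are $z$ and $\bar y$. Then $yz^l$ becomes $y'\bar z^{\,m-l}$, and the reverse of the last letter of this word is in gate $i+p$. Its turn with the image of $w$ is good, and again a bad turn has disappeared.

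\emph{Condition (b).} Follow the images of a fixed petal. If the image in $R_i$ crosses $x_i$, then the same statement holds with $i+p$ or $i+N$ in place of $i$. Since $p$ and $N$ are coprime, it holds for all $i\ge n_1$, for some $n_1$. For these $i$ the image in $R_{i+1}$ takes the turns
\[
\{x_{i+p},\bar x_{i+p}\}\qquad\text{and}\qquad\{\bar x_{i+N},\bar x_{i+p}\}.
\]
Consider their images in $R_n$, where $n=n_1+2N$. For $n_1\le i<n_1+N$, the first turn has become the pair of positive directions in gates $i+p$ and $i+2p$. These $N$ turns connect all positive directions. For $n-N\le i<n$, the second turn joins $\bar x_{i+N}$ either to a positive direction or to $\bar x_{i+p}$, which has smaller index. By induction on the index, each negative direction is connected to a positive one.
\end{proof}

\section{Applications}\label{sec:applications}

We now pass from sequences to trees. Throughout, $N\ge3$.

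\subsection{Arational trees and the complex of free factors}

Let $cv_N$ be unprojectivized Outer space, and write $l_T$ for the translation length function of a tree $T$ in its closure. The \emph{dual lamination} $L(T)$ is the intersection, over $\delta>0$, of the closures of the sets of periodic lines of elements $g\ne1$ with $l_T(g)<\delta$. A tree $T\in\partial cv_N$ is \emph{arational} if every proper free factor acts freely and simplicially on its minimal subtree. We use four results from the literature.

\begin{prop}[{\cite[Theorem 1.1]{Rey}}]\label{prop:Rey}
A tree in $\partial cv_N$ is arational if and only if it is free and indecomposable, or is dual to a minimal filling measured lamination on a compact surface $S$ with one boundary component. In both cases it is indecomposable.
\end{prop}

We call the second alternative the \emph{surface case}. The surface may be non-orientable.

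\begin{prop}[{\cite{CHR}, \cite[Proposition 4.2 and its proof]{BR}}]\label{prop:lam}
If $T$ is arational, then no leaf of $L(T)$ is carried by a proper free factor. There is a minimal lamination $\Lambda(T)\subseteq L(T)$, with no periodic leaf and with countable complement, such that every sublamination of $L(T)$ with a non-periodic leaf contains $\Lambda(T)$. If $T$ is free, then $L(T)$ has no periodic leaf. In the surface case $\Lambda(T)$ is the geodesic lamination, and the only periodic leaves are those of $\partial S$.
\end{prop}

\begin{prop}[{\cite{KL09,KL10}}]\label{prop:KL}
The pairing $\langle G,\mu\rangle=\sum_e\mu(e)\lambda(e)$ between marked metric graphs and currents extends continuously to $\overline{cv}_N$. One has $\langle T,\mu\rangle=0$ if and only if $\mu$ is supported on $L(T)$.
\end{prop}

A current with $\langle T,\mu\rangle=0$ is \emph{dual} to $T$. Atoms of currents lie on periodic leaves. So the ergodic currents dual to an arational tree are those on $\Lambda(T)$ and, in the surface case, the current of $\partial S$.

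Let $\FF$ be the complex of free factors. Let $\pi:cv_N\to\FF$ be the coarse projection that sends a graph to the factors carried by its proper subgraphs.

\begin{prop}[{\cite{BF,BR,Ham}}]\label{prop:FF}
The complex $\FF$ is hyperbolic, and $\pi$ sends Lipschitz geodesics, in particular folding paths, to reparametrized uniform quasi-geodesics. If $G_n\in cv_N$ converge projectively to $T$, then $\pi(G_n)$ converges to a point of $\partial\FF$ if and only if $T$ is arational.
\end{prop}

\subsection{Length measures on arational trees}

Approximation of arational trees by folding and unfolding paths is familiar from \cite{BR,CH16}. We give direct constructions, since we need the precise hypotheses (F) and (U).

\begin{lem}\label{lem:foldto}
Let $T$ be arational. There is a folding sequence with $\vol(G_n)\to0$, together with compatible equivariant maps $\cover G_n\to T$ that are isometric on edges.
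\end{lem}

\begin{proof}
Call an equivariant map $h:\cover G\to T$ \emph{admissible} if it is isometric on the segments of a finite subdivision of $G$ and each point lies on a line on which $h$ is isometric. Then $G$ is a core graph and $h$ is isometric on edges. For a first example take a rose, send a lift of its vertex to a point on the axis of one petal, and pull back the metric. Basis elements are hyperbolic, so no petal is collapsed. At least two directions at the vertex have distinct images, so each edge extends to an isometrically embedded line.

It suffices to factor an admissible $h$ through an admissible $h':\cover G'\to T$, by a morphism $G\to G'$ with $\vol(G')\le(1-1/(2D))\vol(G)$.

Cut $G$ at the midpoint of a longest edge $e$, creating two endpoints $x_+$ and $x_-$. Each component $C$ of the result carries a non-trivial proper free factor $A$. Let $\cover C\subset\cover G$ be its $A$-invariant lift. The tree $h(\cover C)$ is the union of the minimal subtree of $A$ and finitely many orbits of arcs. By arationality it is simplicial, with a free cocompact action of $A$. Replace each $C$ by $h(\cover C)/A$, to which it maps by a surjective homotopy equivalence.

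The points $x_\pm$ remain distinct. Otherwise an element $g$ with $F_N=A*\langle g\rangle$ would fix a point of $T$. Gluing their images together gives a graph $G'$ and a surjective morphism $G\to G'$ through which $h$ factors. The induced map $h'$ is admissible, and it is locally injective away from the lifts of the glued point.

If the images of $x_+$ and $x_-$ both had valence one before gluing, then $h'$ would be locally injective everywhere and $T$ would be simplicial. So assume that the image of $x_+\in C$ does not have valence one. Let $J\subset\cover C$ be a lift of the half of $e$ that ends at $x_+$. Prune all $A$-translates of $J$ from $\cover C$, and let $Z$ be the $h$-image of what remains. It is a closed $A$-invariant subtree containing the initial point of $h(J)$.

If $h(J)$ were not contained in $Z$, it would leave $Z$ along an arc attached at one point. The other $A$-translates of this arc would be attached at other points, since $A$ acts freely, and so would be disjoint from it. The image of $x_+$ would then have valence one. Hence $h(J)\subset Z$, and $\vol(G')\le\vol(G)-\lambda(e)/2$.
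\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max} for length measures]
Let $T$ be arational, with ergodic length measures $\lambda^1,\dots,\lambda^k$. By indecomposability their sum is positive on every non-degenerate arc. It defines a new metric on $T$ with the same arcs, for which $T$ is still arational. Apply Lemma \ref{lem:foldto} to this metric. The $\lambda^i$ pull back to non-zero, mutually singular length measures whose sum is the length of the sequence. Theorem \ref{thm:F} gives $k\le2N-2$.

The tree of Proposition \ref{prop:chaintree} attains the bound, and it is arational by Proposition \ref{prop:Rey}.
\end{proof}

\subsection{Currents dual to arational trees}

In the surface case, a \emph{spine} is a graph embedded in the interior of $S$ as a deformation retract, with the induced marking.

\begin{lem}\label{lem:unfoldto}
Let $T$ be arational. There is an unfolding sequence whose legal lamination contains $\Lambda(T)$, and along which the weights of every current on $\Lambda(T)$ tend to zero. In the surface case all its graphs can be taken to be spines.
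\end{lem}

\begin{proof}
We first choose basis elements $g_j$ with $l_T(g_j)\to0$. If $T$ is free, take circles in the graphs of Lemma \ref{lem:foldto}. In the surface case, take a short arc transverse to $\Lambda(T)$, and close up the leaf segments of first return along it. This gives simple closed curves of small $T$-length. They generate $\pi_1(S)$, since the lamination is minimal and filling. So one of them is non-zero in $H_1(S;\BZ/2)$. It is non-separating, and hence is a petal of a one-vertex spine. We take such curves as the $g_j$.

Since $l_T(g_j)>0$, the word lengths of the $g_j$ tend to infinity. After passing to a subsequence, their periodic laminations have a Hausdorff limit, which lies in $L(T)$. In the surface case it does not contain $\partial S$, because interior simple closed geodesics avoid a fixed collar of the boundary. By Proposition \ref{prop:lam} the limit contains $\Lambda(T)$. Thus every finite subword of a leaf of $\Lambda(T)$ occurs in a power of $g_j^{\pm1}$ for all large $j$.

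Let $G_0$ be a rose with unit petals, and let $Y_j$ be a rose with $g_j$ as a petal; in the surface case take both to be spines. Map $Y_j$ to $G_0$, vertex to vertex, so that all petals go to reduced words and $g_j$ goes to a cyclically reduced word. Pull back the metric and factor the map into folds of cells. The number of folds tends to infinity. Every point of $Y_j$ lies on a legal line. The same is then true in each graph of the factorization, so these are core graphs with legal edges. The class $g_j$ is legal in all of them.

In the surface case we choose the folds as follows. If the current spine is not $G_0$, then its boundary loop, whose length is twice the volume, is longer than that of $G_0$. So the boundary loop is not legal, and two cells that are consecutive along it can be folded. Zipping them together in $S$ gives another spine.

There are only finitely many labelled graphs with a given number of cells, and finitely many folds between them. A diagonal argument gives an unfolding sequence $(G_n)_{n\le0}$, each of whose segments $G_n\to\cdots\to G_0$ ends the factorization for infinitely many $j$. Every finite subword of a leaf of $\Lambda(T)$ lifts to $G_n$, so by compactness every leaf does. Also $\vol(G_n)=N+|n|$.

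It remains to bound the weights. Pass to a subsequence on which the $G_n$ have a fixed homeomorphism type, and each edge either has a constant label or has length tending to infinity. The edges with constant label form a proper subgraph $K$, with a fixed map to $G_0$. If lifts of leaves of $\Lambda(T)$ had arbitrarily long subpaths in $K$, then some leaf would lift to $K$. It would be carried by a proper free factor, contrary to Proposition \ref{prop:lam}. So there is $B$ such that any $B$ consecutive edges of a lifted leaf include an edge outside $K$. For a probability current $\mu$ on $\Lambda(T)$, the weights in $G_n$ therefore satisfy
\[
\sum_e\mu(e)\le B\sum_{e\not\subset K}\mu(e)\le B\sum_{e\not\subset K}\frac1{\lambda(e)}\longrightarrow0 .
\]
The largest weight is monotone in $n$, so it tends to zero along the whole sequence.
\end{proof}

In the surface case we must also leave room for the current of $\partial S$. Part (iii) of the Main Theorem does this, whether or not $S$ is orientable.

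\begin{lem}\label{lem:surface}
In the surface case, $\Lambda(T)$ supports at most $\lfloor3N/2\rfloor-1\le2N-3$ ergodic currents.
\end{lem}

\begin{proof}
Take $k$ distinct ergodic probability currents on $\Lambda(T)$. Apply Proposition \ref{prop:U} and Lemma \ref{lem:loops}, with $L=3$, to the sequence of Lemma \ref{lem:unfoldto}. We obtain a spine containing $u\ge k-N+1$ disjoint circles, each of which is traversed three times in a row by a leaf of $\Lambda(T)$.

These circles are two-sided. Suppose not, and let $\alpha$ be a lift of a one-sided one to $\cover S$. A generator $g$ of its stabilizer exchanges the two sides of $\alpha$. In the lifted spine, some leaf $\omega$ follows $\alpha$ for at least three periods. The overlap is compact, because $\Lambda(T)$ has no periodic leaf. If $\omega$ arrives and leaves on the same side of $\alpha$, then its ends link those of $g^2\omega$. If it arrives and leaves on opposite sides, then its ends link those of $g\omega$. Both are impossible for leaves of a geodesic lamination.

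The circles therefore span a $u$-dimensional totally isotropic subspace for the intersection form on $H_1(S;\BZ/2)\cong(\BZ/2)^N$. This form is non-degenerate, as $S$ has one boundary component. Hence $u\le N/2$, and $k\le N+\lfloor N/2\rfloor-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max} for currents]
If $T$ is free, the upper bound follows from Lemma \ref{lem:unfoldto} and Theorem \ref{thm:U}. In the surface case it follows from Lemma \ref{lem:surface}.

For sharpness, start with the folding sequence of Proposition \ref{prop:chaintree}, with its parameters $(r_n,s_n)_{n\ge0}$. Its limit is arational, so its projection to $\FF$ is unbounded. Choose $n_j<n_j'$ so that the intervals $[n_j,n_j'+2N-2]$ are pairwise disjoint and the projections at times $n_j$ and $n_j'$ are at distance at least $j$.

Copy the blocks of parameters indexed by these intervals onto the negative integers. Keep the order within each block, and place block $j+1$ immediately before block $j$. The new parameters still satisfy $\sum1/r_n<\infty$. Let $(G_n)_{n\le0}$ be the unfolding sequence that they define in \S\ref{subsec:chain}. By Lemma \ref{lem:chaindim}, its legal lamination supports $2N-2$ ergodic currents. Their weights tend to zero, so they have no atoms.

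The map $f_n$ depends only on $s_n$ and $r_n,\dots,r_{n+2N-3}$. Hence the new sequence contains, up to a change of marking, the segment of the old one from time $n_j$ to time $n_j'$, for every $j$. Its projection to $\FF$ is therefore unbounded. Each $G_n$ has a legal loop, so after normalizing volumes the sequence lies in order along a Lipschitz geodesic. By Proposition \ref{prop:FF}, $\pi(G_n)$ converges to a point of $\partial\FF$ as $n\to-\infty$.

Pass to a subsequence and choose $\kappa_n>0$ such that $G_n/\kappa_n$ converges to a tree $T\in\overline{cv}_N$. By the same proposition $T$ is arational. We have $\kappa_n\to\infty$. Otherwise the inequality $l_{G_n}\ge l_{G_0}$ would bound $l_T$ below by a positive multiple of $l_{G_0}$, and $L(T)$ would be empty. For a probability current $\mu$ on the legal lamination, $\langle G_n,\mu\rangle=1$ for all $n$. So
\[
\langle T,\mu\rangle=\lim1/\kappa_n=0 .
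\]
Thus $T$ has $2N-2$ non-atomic ergodic dual currents. By Lemma \ref{lem:surface} it is not in the surface case, so it is free.
\end{proof}

\subsection{The two notions of unique ergodicity}

\begin{proof}[Proof of Theorem \ref{thm:pq}]
Let $T$ be the limit tree of Proposition \ref{prop:roses}, and let $\lambda_n$ be the metrics on the roses $R_n$ that define it. The tree is free and has exactly $p$ ergodic length measures. It is arational by Proposition \ref{prop:Rey}.

Let $\Lambda$ be the legal lamination of $\cdots\to R_1\to R_0$, and let $\mu$ be a probability current on $\Lambda$. Its weights on the petals of $R_n$ are at most one. By Proposition \ref{prop:KL},
\[
\langle T,\mu\rangle=\lim_n\langle(R_n,\lambda_n),\mu\rangle\le\lim_n\vol(R_n,\lambda_n)=0 .
\]
So every current on $\Lambda$ is dual to $T$.

Since $T$ is free and arational, every non-zero dual current has support exactly $\Lambda(T)$. Applying this to $\mu$ gives $\Lambda(T)\subseteq\Lambda$, and so every dual current is supported on $\Lambda$. The two cones of currents coincide. By Proposition \ref{prop:roses}, $T$ has exactly $q$ ergodic dual currents.
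\end{proof}

\end{document}
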